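# Frobenius traces of rigid local systems are bounded up to finitely many twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy and Lam asked whether every cohomologically rigid local system has a spreading out whose Frobenius traces lie in one number field. We prove that finitely many spreadings out always suffice: at every point of the base, one of them has its traces in a fixed number field. The reason is a reciprocity law expressing the trace fields through finitely many algebraic Hecke characters. We deduce that the optimal exponent in the main theorem of Krishnamoorthy–Lam is the rank. A single spreading out suffices for privileged local systems, under a coprimality condition, and in general if Simpson's conjecture and the Hodge conjecture hold.

## 1. Introduction

Let $X$ be a smooth connected quasi-projective complex variety, with a smooth projective compactification $j:X\to\bar X$ whose boundary $\bigcup Z_i$ has simple normal crossings. Let $L$ be an irreducible étale $\overline{\mathbb Q}_\ell$-local system of rank $n$ on $X$, with finite-order determinant and quasi-unipotent local monodromy.

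A *model* is a relative normal crossings pair $\mathfrak X\subset\bar{\mathfrak X}$ over $S=\operatorname{Spec}R$ giving $X\subset \bar X$, where $R\subset\mathbb C$ is smooth over $\mathbb Z[1/\ell]$. A *spreading out* of $L$ is a lisse sheaf $\mathcal L$ on a model that restricts to $L$ and has algebraic Frobenius determinants. A *point* of $S$ is a morphism $s:\operatorname{Spec}\mathbb F_q\to S$, and $p$ denotes its characteristic.

Let $F(\mathcal L_s)$ be the field generated by the Frobenius traces of $\mathcal L$ on $\mathfrak X_s$. We say that $\mathcal L$ has *bounded traces* if all these fields lie in one number field.

### Previous results

For cohomologically rigid $L$, Krishnamoorthy and Lam [KL] prove the following.

* **Their main Theorem D.** Suppose $\det\mathcal L$ is a finite-order character times an integral Tate twist. Then the fields $F(\mathcal L_s)$ have bounded degree and bounded ramification away from $p$. After an étale base change, they lie in one number field whenever $\mathbb F_q\supset\mathbb F_{p^\alpha}$. The proof gives $\alpha=nd\cdot\nu!$. Here $d$ is the order of $\det L$, and $\nu$ counts the cohomologically rigid systems of rank $n$ with prescribed bounds on the orders of the determinant and the boundary eigenvalues.
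* **Their Theorem B.** The systems $\operatorname{End}L$ and $L^{\oplus n}$ have spreadings out with bounded traces.
* **Their Theorem A.** If some local monodromy has a unipotent Jordan block of multiplicity one, then $L$ has a de Rham spreading out with bounded traces.

They ask whether $L$ always has a spreading out with bounded traces, and remark that this is unclear even under the standard conjectures. The other cases I know of use explicit motives, as in [Ka, CS], or special points of Shimura varieties [KP23, Pa25].

### New results

Let $\Gamma=\pi_1(X(\mathbb C))$, and let $\gamma_i$ be a loop around $Z_i$. For a representation $M$ of $\Gamma$ put, as in [EG18, §2],
$$h^1(M)=\dim H^1(\bar X,j_{!*}M)=\dim\ker\Big(H^1(\Gamma,M)\to\bigoplus_iH^1(\mathbb Z\gamma_i,M)\Big).$$
Let $G_M\subset \mathrm{GL}_n$ be the Zariski closure of the monodromy, and $\mathfrak g_M$ its Lie algebra. The *type* of an irreducible $M$ consists of:

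* its determinant and the conjugacy classes of its local monodromies;
* the conjugacy class of $G_M$;
* the numbers $h^1(\operatorname{End}^0M)$ and $h^1(\mathfrak g_M)$.

We assume throughout one of the following hypotheses, each of which defines an integer $r$.

**(F)** There are only finitely many, say $r$, isomorphism classes of irreducible representations of $\Gamma$ with the type of $L$.

**(G)** For some smooth projective $f:Y\to U$ over a dense open $U\subset X$, the system $L|_U$ is a constituent of $R^if_*\overline{\mathbb Q}_\ell$. Here $r$ is the number of isomorphism classes of irreducible constituents of rank $n$.

Every cohomologically rigid $L$ satisfies (F), as does every $L$ with $h^1(\mathfrak g_L)=0$ (Proposition 3.1). The privileged local systems of Esnault–Groechenig [EG26] satisfy (F) with $r=1$, by definition.

**Theorem 1.** There are a number field $E$ and spreadings out $\mathcal L^{(1)},\dots,\mathcal L^{(r)}$ of $L$, on a common model, such that for every point $s$ we have $F(\mathcal L^{(i)}_s)\subset E$ for at least one $i$.

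No condition is imposed on $q$ or on the shape of the local monodromy.

**Corollary 2.** The system $L$ has a spreading out with bounded traces in each of these cases:

1. $r=1$; in particular, $L$ is privileged.
2. (G) holds, and the Hodge conjecture holds for the squares of the fibres of $f$.

Thus Simpson's motivicity conjecture and the Hodge conjecture together imply a positive answer to the question of [KL].

The next theorem is the optimal form of [KL, Theorem D(3)]. Let $\psi$ be an algebraic Hecke character of a number field $K$ with $\mathcal O_K\subset R$. If $s$ lies over the prime $v$ of $K$, write $\psi(s)=\psi(v)^{[\mathbb F_q:k(v)]}$.

**Theorem 3.** Let $\mathcal L$ be any spreading out whose determinant is a finite-order character times $\overline{\mathbb Q}_\ell(-a)$, with $a\in\mathbb Z$. After an étale base change, there are a number field $E$ and algebraic Hecke characters $\psi_1,\dots,\psi_r$ of weight $0$ such that:

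1. for every point $s$ there is an $i$ with $E\cdot F(\mathcal L_s)=E\big(\sqrt[n]{q^a\psi_i(s)}\big)$;
2. $F(\mathcal L_s)\subset E$ whenever $\mathbb F_q\supset\mathbb F_{p^n}$.

For every $L$, statement (2) holds for all such $\mathcal L$ with $\alpha$ in place of $n$ if and only if $n\mid\alpha$.

Finally, we generalize [KL, Theorem A]. Our criterion also applies to projective $X$.

**Theorem 4.** Suppose that the following integers, taken together, have greatest common divisor $1$:

* (a) the number $m$ of scalar matrices in $G_L^\circ$, which divides $n$;
* (b) the multiplicities of the Jordan blocks, of any size and eigenvalue, in the local monodromies;
* (c) the ranks of the isotypic components of $(g^*L)^{ss}$, for $g:Y\to X$ with $Y$ smooth and connected;
* (d) the numbers $\dim H^i(Y,g^*L)$, for $g:Y\to X$ with $Y$ smooth and projective.

Then $L$ has a spreading out with bounded traces that is de Rham over every $\ell$-adic point of $S$.

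For example, this applies whenever $n$ is prime and some local monodromy is not scalar.

I do not prove unconditionally that one spreading out always suffices. What remains open is whether the index $i$ in Theorem 1 can be chosen independently of $s$.

**Method and credit.** Unboundedness at $s$ is measured by a class $t_s\in E^\times/E^{\times n}$. Using companions, we show that its power residue symbols at auxiliary primes are values of Galois characters. Class field theory and a combinatorial lemma then produce the Hecke characters. No $F$-isocrystals are used. The reciprocity argument is in the spirit of Khare [Kh]. Twisting by roots of Hecke characters is familiar from Patrikis [Pa19]. The counting argument in §3 is that of [EG18].

## 2. Conventions and quoted results

**Companions.** Let $\mathcal F$ be a geometrically irreducible lisse sheaf with finite-order determinant on a smooth geometrically connected variety over $\mathbb F_q$. By [La, D12, Dr12], it is pure of weight $0$ and its trace field is a number field. Moreover, for each field isomorphism $\tau:\overline{\mathbb Q}_\ell\to\overline{\mathbb Q}_{\ell'}$ with $\ell'\ne p$, there is a unique sheaf ${}^\tau\mathcal F$ of the same kind whose Frobenius polynomials are the $\tau$-images of those of $\mathcal F$. Companions preserve tameness [EG18, §3].

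Write $c^{\deg}$ for the rank one Weil sheaf on which the Frobenius of $\mathbb F_q$ acts by $c$. Two geometrically irreducible sheaves are geometrically isomorphic exactly when they differ by such a constant twist. Hence $\mathcal F\mapsto{}^\tau\mathcal F$ is well defined and injective on geometric isomorphism classes.

**Base change.** A base change replaces $R$ by a larger subring of $\mathbb C$ that is smooth over $\mathbb Z[1/\ell]$. After an étale base change, we may and do assume that there is a section $\sigma:S\to\mathfrak X$. Then $\pi_1(S_{\mathbb Q})$ acts on $\pi_1(X)$.

The *constant field* $K$ is the algebraic closure of $\mathbb Q$ in $\operatorname{Frac}R$. After extending $K$ and inverting an integer $N$, the map $S\to\operatorname{Spec}\mathcal O_K[1/N]$ has a section $z$.

**Specialization.** A specialization at $s$ consists of an injective lift $R\to W=W(\mathbb F_q)$ and an $R$-embedding $\overline{W[1/p]}\to\mathbb C$. These exist by smoothness. They give a surjection
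$$\mathrm{sp}:\pi_1(X)\to\pi_1^{\rm tame}(\mathfrak X_{\bar s}),$$
which is equivariant for $\operatorname{Gal}_{W[1/p]}\to\operatorname{Gal}_{\mathbb F_q}$ [SGA1, XIII; EG18, §3]. If $\mathcal V$ is lisse on $\mathfrak X_W$, then $\mathcal V_s$ is tame and $\mathrm{sp}^*\mathcal V_s=\mathcal V|_X$.

Call a spreading out *normalized* if its determinant has finite order, $\det\sigma^*\mathcal L$ is trivial, and $\sigma^*\mathcal L$ has a lattice that is trivial modulo $\ell^2n$. In that case
$$c_s:=\operatorname{tr}(\mathrm{Fr}_s\mid\sigma^*\mathcal L)\neq0,$$
because $c_s\equiv n \pmod{\ell^2n}$. The next lemma is standard; compare [KL, §2].

**Lemma 2.1.** If the class of $L$ has finite orbit under $\pi_1(S_{\mathbb Q})$, then $L$ has a normalized spreading out after an étale base change.

*Proof.* The monodromy lies in $\mathrm{GL}_n(\Lambda)$ with $\Lambda/\mathbb Q_\ell$ finite. It is a pro-$\mathbb L$ group for a finite set of primes $\mathbb L$, which we invert on $S$. By [SGA1, XIII, §4], $\pi_1(\mathfrak X)$ then surjects onto $\pi_1(X)^{\mathbb L}\rtimes\pi_1(S)$.

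On the open stabilizer of $L$ in $\pi_1(S)$, Schur's lemma gives a continuous homomorphism to $\mathrm{PGL}_n(\Lambda)$. On a smaller open subgroup, it lifts to an arbitrarily small open subgroup of $\mathrm{SL}_n(\Lambda)$. This lift extends $L$ to the semidirect product. ∎

**Lemma 2.2.** Let $G\subset A\subset \mathrm{GL}_n$ be algebraic groups. Suppose $G$ is irreducible and normal in $A$, $G^\circ$ is semisimple, and $\det A$ is finite. Then $A^\circ=G^\circ$.

*Proof.* We have $A^\circ=G^\circ C$, where $C$ is the connected centralizer of $G^\circ$ in $A$. For $g\in G$, the commutators $[c,g]$ with $c\in C$ form a connected subset of the finite group $C\cap G$. So $C$ centralizes $G$. It is therefore scalar, and hence trivial. ∎

This applies to the geometric and arithmetic monodromy groups of $\mathcal F$, or of a normalized spreading out, since $G^\circ$ is semisimple by [D80, 1.3.9].

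For a representation $M$ of $\Gamma$, let $\tau M$ be obtained by applying $\tau$ to its matrices.

**Lemma 2.3.** Let $\mathcal F$ be as above and tame on $\mathfrak X_s$. Then $\mathrm{sp}^*({}^\tau\mathcal F)$ and $\tau(\mathrm{sp}^*\mathcal F)$ have the same type.

*Proof.* The finite-order determinants agree by Chebotarev. For the local monodromies, restrict to a curve transverse to the boundary. Companions on a curve have corresponding Frobenius-semisimplified Weil–Deligne representations at the punctures [La, VII.5; D12, §2.2].

By [Dr18, Theorem 1.4.1], the arithmetic monodromy groups are isomorphic over $\tau$. The isomorphism respects the maps from $\pi_1$ to the component groups, and corresponding representations give companions. By Lemma 2.2, it identifies the geometric monodromy groups. In particular, the two Lie algebra sheaves are companions.

Finally, $h^1$ of a direct summand of $\operatorname{End}^0$ is unchanged by specialization. Over $\mathbb F_q$ it is determined, through weights, by the $L$-function. See [EG18, Lemma 3.4 and the proof of Theorem 1.1], and also [KP20]. ∎

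## 3. Packets

A *packet* is a list $\mathcal L_1,\dots,\mathcal L_r$ of normalized spreadings out of pairwise non-isomorphic irreducible systems of rank $n$, with the following property. For every $\tau:\overline{\mathbb Q}_\ell\to\overline{\mathbb Q}_{\ell'}$, the set of isomorphism classes
$$\mathcal P_\tau=\{\mathrm{sp}^*({}^\tau\mathcal L_{j,s}):1\le j\le r\}$$
is independent of the point $s$ of characteristic $\ne\ell'$, and of the specialization.

The set $\mathcal P_\tau$ has exactly $r$ elements, but its labelling by $j$ may depend on $s$. Packets remain packets after base change.

**Proposition 3.1.**

1. If $h^1(\mathfrak g_L)=0$, then (F) holds. This includes cohomologically rigid $L$.
2. Under (F), the systems with the type of $L$ spread out to a packet after an étale base change.
3. Let $\mathcal V$ be lisse on $\mathfrak X$. Suppose that for each $\tau$ there is a lisse sheaf $\mathcal V_\tau$ on $\mathfrak X[1/\ell']$ whose Frobenius polynomials are the $\tau$-images of those of $\mathcal V$. Then the irreducible constituents of $\mathcal V|_X$ of rank $n$ spread out to a packet.

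In (2) and (3), any normalized spreadings out will do.

*Proof.* (1) The group $G=G_L$ is reductive, so $\mathfrak g_L$ is a direct summand of $\operatorname{End}^0L$. This gives the last assertion.

Consider the finite type scheme of homomorphisms $\Gamma\to G$ sending each $\gamma_i$ into its prescribed $\mathrm{GL}_n$-conjugacy class. A tangent vector is a cocycle in $\mathfrak g$ whose restriction to each $\mathbb Z\gamma_i$ is a coboundary in $\mathfrak{gl}_n$, hence in the summand $\mathfrak g$. At a point with $h^1(\mathfrak g)=0$, all such cocycles are coboundaries, so the $G^\circ$-orbit is open. There are only finitely many open orbits.

(2) Let $\mathcal P$ be the set of systems with the type of $L$. Suppose first that all are étale. An open subgroup of $\pi_1(S_{\mathbb Q})$ preserves their type. Indeed, it suffices to fix the determinant, the components $Z_i$, and the roots of unity of the orders occurring in the local monodromies. So Lemma 2.1 applies to each member. By Lemma 2.3, the $r$ systems $\mathrm{sp}^*({}^\tau\mathcal L_{j,s})$ lie in $\tau\mathcal P$. They are distinct, so they exhaust it, and we have a packet.

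In general, $\mathcal P$ is defined over a finitely generated ring. So there is an isomorphism $\tau_1:\overline{\mathbb Q}_\ell\to\overline{\mathbb Q}_{\ell_1}$ such that all members of $\tau_1\mathcal P$ are integral, hence étale. Apply the preceding paragraph to $\tau_1\mathcal P$ and $\tau=\tau_1^{-1}$. It shows that all members of $\mathcal P$ are étale.

(3) The constituents are permuted by $\pi_1(S_{\mathbb Q})$, and they have finite-order determinant by [D80, 1.3.4]. So Lemma 2.1 applies.

Over a finite extension of $\mathbb F_q$, the sheaf $\mathcal V_s^{ss}$ is a sum of constant twists of geometrically irreducible sheaves with finite-order determinant. The summands of rank $n$ are constant twists of the $\mathcal L_{j,s}$. Taking companions of all summands gives $\mathcal V_{\tau,s}^{ss}$. Hence $\mathcal P_\tau$ is the set of rank $n$ constituents of $\mathcal V_\tau|_X$. ∎

By the Weil conjectures, (3) applies to $R^if_*\overline{\mathbb Q}_\ell$ on a model of $U$.

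## 4. The obstruction classes

Fix a packet. Put
$$c_{j,s}=\operatorname{tr}(\mathrm{Fr}_s\mid\sigma^*\mathcal L_j),\qquad t_{j,s}=c_{j,s}^n.$$
The first step in the following proof bounds the stable trace fields. For cohomologically rigid systems that bound is [KL, Theorem B(2)].

**Proposition 4.1.** For every sufficiently large Galois number field $E\subset\overline{\mathbb Q}_\ell$, and all $j$ and $s$:

1. $\mathcal L_{j,s}\otimes c_{j,s}^{-\deg}$ has Frobenius polynomials with coefficients in $E$;
2. $t_{j,s}\in E^\times$;
3. $t_{j,s}\,\iota(t_{j,s})\in E^{\times n}$ for every complex conjugation $\iota\in\operatorname{Gal}(E/\mathbb Q)$.

Moreover, for almost all $\ell'$ that split completely in $E$, the members of every $\mathcal P_\tau$ have $\mathbb Q_{\ell'}$-valued characters.

*Proof.* Fix one point $s_0$, and let $E$ contain all $F(\mathcal L_{j,s_0})$. The last assertion follows by computing $\mathcal P_\tau$ at $s_0$ and applying Chebotarev.

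Fix $\mathcal F=\mathcal L_{j,s}$. Let $H\subset\operatorname{Aut}(\overline{\mathbb Q}_\ell)$ be the stabilizer of its geometric isomorphism class under the companion action. Since $H$ contains $\operatorname{Aut}(\overline{\mathbb Q}_\ell/F(\mathcal F))$, it equals $\operatorname{Aut}(\overline{\mathbb Q}_\ell/B)$ for a number field $B$.

Take $\ell'\ne p$ as in the last assertion, any $\tau$, and any $g\in\operatorname{Gal}(\overline{\mathbb Q}_{\ell'}/\mathbb Q_{\ell'})$. Since $g$ is continuous, ${}^{g\tau}\mathcal F$ is obtained by applying $g$ to the matrices of ${}^\tau\mathcal F$. The two sheaves have the same geometric character, so $\tau^{-1}g\tau\in H$. Therefore $\tau(B)\subset\mathbb Q_{\ell'}$. Thus almost every prime that splits completely in $E$ splits completely in $B$, which gives $B\subset E$.

Now let $\tau\in\operatorname{Aut}(\overline{\mathbb Q}_\ell/E)$, and write $c=c_{j,s}$. Then
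$${}^\tau\mathcal F\cong\mathcal F\otimes u^{\deg}\tag{4.1}$$
for some $u$. The trace and determinant at $\sigma(s)$ give $\tau(c)=uc$ and $u^n=1$. This proves (1) and (2).

Extend $\iota$ to a complex conjugation of $\overline{\mathbb Q}$. By purity, $\iota(c)$ is the trace of $\mathrm{Fr}_s^{-1}$, which $\tau$ multiplies by $u^{-1}$. So $c\,\iota(c)\in E$, proving (3). ∎

Consequently, for every character $\eta$ of $\pi_1(S)$,
$$E\cdot F\big((\mathcal L_j\otimes\eta)_s\big)=E\big(c_{j,s}\,\eta(\mathrm{Fr}_s)\big).\tag{4.2}$$

From now on, $\mathcal L_1$ is a normalized spreading out of $L$, and $c_s=c_{1,s}$. In case (G), the packet lives on a fibrewise dense open $\mathfrak U\subset\mathfrak X$ containing the section. The system $L$ is determined by $L|_U$, so Lemma 2.1 provides $\mathcal L_1$ on all of $\mathfrak X$. The isomorphism (4.1) extends from $\mathfrak U_s$ to $\mathfrak X_s$. Hence Proposition 4.1(1) and (4.2) hold for $\mathcal L_1$ on $\mathfrak X$ as well.

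## 5. The reciprocity law

**Theorem 5.1.** Given a packet, after an étale base change and an enlargement of $E$ there are algebraic Hecke characters $\psi_1,\dots,\psi_r$ of weight $0$ such that, for every point $s$,
$$\{t_{1,s},\dots,t_{r,s}\}=\{\psi_1(s),\dots,\psi_r(s)\}$$
as multisets in $E^\times/E^{\times n}$.

The following lemma deals with the fact that the labelling of $\mathcal P_\tau$ is uncontrolled.

**Lemma 5.2.** Let $A$ be a countable abelian group killed by $n$. Let $\mathcal B$ be a finite set and $\Sigma$ a nonempty set. For $(\beta,s)\in\mathcal B\times\Sigma$, let $x(\beta,s)$ and $y(\beta,s)$ be multisets of $r$ elements of $A$.

Suppose that for every family $(s_\beta)_{\beta\in\mathcal B}$ and every character $\xi:A\to\mu_n$, there is a $\beta$ with $\xi x(\beta,s_\beta)=\xi y(\beta,s_\beta)$. Then there are a $\beta$ and a finite subgroup $\Delta\subset A$ such that $x(\beta,s)\equiv y(\beta,s)\pmod\Delta$ for all $s$.

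*Proof.* Suppose not. Exhaust $A$ by finite subgroups $A_1\subset A_2\subset\cdots$. For each $\beta$ and $k$, choose $s_{\beta,k}$ for which the two multisets differ modulo $A_k$. Their entries generate a subgroup $D_{\beta,k}$ of order at most $n^{2r}$.

Pass to a subsequence along which, for each $\beta$, the indicator functions of the $D_{\beta,k}$ converge pointwise. The limit defines a subgroup $D_\beta$ of order at most $n^{2r}$. Put $H_0=\sum_\beta D_\beta$.

We construct $\xi$ and the $s_\beta$, one $\beta$ at a time, starting from the trivial character of $H_0$. Suppose $\xi$ has been defined on a finite subgroup $H\supset H_0$ and is trivial on $H_0$. For the next $\beta$, choose $k$ so large that
$$D_{\beta,k}\cap H=D_\beta\subset A_k,$$
and put $s_\beta=s_{\beta,k}$. The two multisets differ in $D_{\beta,k}/D_\beta$. By Fourier inversion, some character of this quotient sends them to different multisets. That character and $\xi$ are both trivial on $D_{\beta,k}\cap H$, so they glue to a character of $H+D_{\beta,k}$.

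After the last step, extend $\xi$ to $A$, using that $\mu_n$ is an injective $\mathbb Z/n$-module. The result contradicts the hypothesis. ∎

*Proof of Theorem 5.1.* Take $E$ as in Proposition 4.1, containing $\mu_n$.

**Step 1: reduced norms.** Let $\lambda$ be a prime of $E$ above a large, completely split prime $\ell'$. Choose $\tau$ inducing the embedding $E\to E_\lambda=\mathbb Q_{\ell'}$. Define
$$\xi_\lambda:\mathbb Q_{\ell'}^\times/\mathbb Q_{\ell'}^{\times n}\to\mu_n(E)$$
to be trivial on $\ell'$ and to be the $n$th power residue symbol on units. We also regard it as a character of $E^\times/E^{\times n}$.

Let $M\in\mathcal P_\tau$. For every specialization in characteristic $\ne\ell'$, the system $M$ comes from a sheaf on $\mathfrak X_s$. So its class is fixed by the image of $\operatorname{Gal}_{W[1/p]}$ in $\pi_1(S_{\mathbb Q})$. These images have dense union by Chebotarev. Hence $\pi_1(S_{\mathbb Q})$ fixes the character of $M$.

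This character is $\mathbb Q_{\ell'}$-valued. So the $\mathbb Q_{\ell'}$-span $\mathcal A$ of the monodromy of $M$ is a central simple algebra of degree $n$, on which $\pi_1(S_{\mathbb Q})$ acts continuously. By Skolem–Noether we obtain a character
$$\chi_M:\pi_1(S_{\mathbb Q})\to\mathcal A^\times/\mathbb Q_{\ell'}^\times\xrightarrow{\ 1/\mathrm{Nrd}\ }\mathbb Q_{\ell'}^\times/\mathbb Q_{\ell'}^{\times n}\xrightarrow{\ \xi_\lambda\ }\mu_n.$$

Suppose $M=\mathrm{sp}^*({}^\tau\mathcal L_{j,s})$. The action of $\operatorname{Gal}_{W[1/p]}$ on $\mathcal A$ is then unramified. Its Frobenius acts as conjugation by the Frobenius $\Phi$ of ${}^\tau\mathcal L_{j,s}$ at $\sigma(s)$. We have $\det\Phi=1$ and $\operatorname{tr}\Phi=\tau(c_{j,s})\neq0$.

Since $\Phi$ is a scalar multiple of an element of $\mathcal A$, we have $\Phi/\operatorname{tr}\Phi\in\mathcal A$. Its reduced norm is $\tau(t_{j,s})^{-1}$. Thus, for every $s$ of characteristic $\ne\ell'$, we have an equality of multisets
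$$\{\xi_\lambda(t_{j,s})\}_j=\{\chi_M(\mathrm{Fr}_s)\}_{M\in\mathcal P_\tau}.\tag{5.1}$$

**Step 2: descent to a number field.** The geometric fundamental group of $S_{\mathbb Q}$ is topologically finitely generated, so it has finitely many $\mu_n$-valued characters. One étale base change kills them all. After it, every $\chi_M$, for every $\lambda$, factors through $\operatorname{Gal}_K$, where $K$ is the constant field.

Extend $K$ and invert an integer $N$ so that:

* $\sqrt{-1}\in K$ and the section $z$ exists;
* $n\operatorname{disc}K$ divides $N$;
* $\mathcal O_K[1/N]$ is a principal ideal domain.

Enlarge $E$ to contain all conjugates of $K$, and consider only $\ell'\nmid N$. Step 1, applied at the points $z(v)$, shows that $\chi_M$ is unramified outside $N\ell'$.

**Step 3: Artin reciprocity.** Let $K'/K$ be the class field of
$$K^\times\prod_{w\mid N\infty}K_w^{\times n}\prod_{w\nmid N\infty}\mathcal O_w^\times.$$
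Let $\Sigma$ be the set of points of $S$ that lift to $S'=S\otimes_{\mathcal O_K}\mathcal O_{K'}$. Suppose $s\in\Sigma$ lies over $v$, with $k=[\mathbb F_q:k(v)]$. Then $\mathrm{Fr}_v^k$ is trivial on $K'$. So the ideal $v^k$ of $\mathcal O_K[1/N]$ has a generator $\pi_s$ that is an $n$th power in $K_w$ for all $w\mid N\infty$.

Put $J=\operatorname{Hom}(K,E)$, and write $x^b=\prod_{\phi\in J}\phi(x)^{b_\phi}$. The primes of $K$ above $\ell'$ are the $\phi^{-1}\lambda$. At each of them, $\chi_M$ restricts on the local units to a power of the power residue symbol. Artin reciprocity for the principal idèle $\pi_s$ therefore gives
$$\chi_M(\mathrm{Fr}_s)=\xi_\lambda(\pi_s^{\,b})\qquad(s\in\Sigma,\ p\ne\ell'),$$
where $b\in(\mathbb Z/n)^J$ depends on $\lambda$ and $M$ but not on $s$.

Let $\mathcal B=((\mathbb Z/n)^J)^r$. By (5.1), for each $\lambda$ there is $\beta=(b_1,\dots,b_r)\in\mathcal B$ such that
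$$\{\xi_\lambda(t_{j,s})\}_j=\{\xi_\lambda(\pi_s^{\,b_i})\}_i\qquad(s\in\Sigma,\ p\ne\ell').\tag{5.2}$$

**Step 4: removing $\lambda$.** Apply Lemma 5.2 with $A=E^\times/E^{\times n}$, $x(\beta,s)=\{t_{j,s}\}_j$ and $y(\beta,s)=\{\pi_s^{\,b_i}\}_i$. By Kummer theory and Chebotarev, any character of a finite subgroup of $A$ is the restriction of $\xi_\lambda$ for infinitely many $\lambda$ of degree one. So (5.2) verifies the hypothesis. We obtain $b_1,\dots,b_r$ and a finite subgroup $\Delta\subset A$ such that
$$\{t_{j,s}\}_j\equiv\{\pi_s^{\,b_i}\}_i\pmod\Delta\qquad\text{for all }s\in\Sigma.\tag{5.3}$$

**Step 5: the exponents are infinity types.** Choose a prime $p\nmid N$ that splits completely in $K'$ and in $E$, and above which a set of representatives of $\Delta$ consists of units. Take $s=z(v)$ with $v\mid p$.

Let $b=b_i$, and let $\iota$ be a complex conjugation of $E$. By (5.3) and Proposition 4.1(3), all valuations of $\pi_s^{\,b}\,\iota(\pi_s^{\,b})$ above $p$ vanish modulo $n$. Given $\phi\in J$, choose a prime $w$ of $E$ with $\phi^{-1}w=v$. No other embedding has this property, so the valuation at $w$ is $b_\phi+b_{\iota\phi}$. Hence
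$$b_{\iota\phi}=-b_\phi.$$

Let $\mathcal C\subset\operatorname{Gal}(E/\mathbb Q)$ be generated by the complex conjugations, and let $\epsilon:\mathcal C\to\{\pm1\}$ give its action on $\sqrt{-1}$. Then $b_{g\phi}=\epsilon(g)b_\phi$ for $g\in\mathcal C$. Since $\sqrt{-1}\in K$, the stabilizer of each $\phi$ lies in $\ker\epsilon$. So we can lift $b$, orbit by orbit, to $\tilde b\in\mathbb Z^J$ satisfying the same relation.

For $x\in K^\times$, all archimedean absolute values of $x^{\tilde b}$ are $1$. In particular, $x\mapsto x^{\tilde b}$ kills a subgroup of finite index in $\mathcal O_K^\times$. So there is an algebraic Hecke character of this type [Se, Ch. II]. This is a homomorphism $\psi:\mathbb A_K^\times\to E_1^\times$ with open kernel, where $E_1\supset E$ is a number field, such that $\psi(x)=x^{\tilde b}$ on $K^\times$. It has weight $0$.

Invert the conductor of $\psi$ on $S$. Evaluating $\psi$ on $\pi_s$ place by place gives
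$$\pi_s^{\,\tilde b}\in\psi(s)\cdot\mu(E_1)\cdot E_1^{\times n},$$
where $\mu(E_1)$ is the group of roots of unity of $E_1$. Do this for each $i$. Finally, pass to $S'$, and enlarge $E$ to contain the fields $E_1$ and the $n$th roots of $\mu(E_1)$ and of representatives of $\Delta$. Then (5.3) is the assertion of the theorem. ∎

## 6. Proofs of Theorem 1, Corollary 2 and Theorem 3

**Proof of Theorem 1.** Apply Theorem 5.1 to the packet from Proposition 3.1. Each $\psi_i$ defines an $\ell$-adic character of $\pi_1(S)$ with $\mathrm{Fr}_s\mapsto\psi_i(s)$. After a finite étale base change its values are close to $1$, so it has a continuous $n$th root $\eta_i$. Put
$$\mathcal L^{(i)}=\mathcal L_1\otimes\eta_i^{-1}.$$
For every $s$, there is an $i$ with $(c_s/\eta_i(\mathrm{Fr}_s))^n\in E^{\times n}$. As $\mu_n\subset E$, this gives $c_s/\eta_i(\mathrm{Fr}_s)\in E$. Now apply (4.2). ∎

Under (F), all the base changes used were étale. So if $X\subset\bar X$ is defined over $\overline{\mathbb Q}$, we may take $S=\operatorname{Spec}\mathcal O_K[1/N]$. One of the $\mathcal L^{(i)}$ then has traces in $E$ at a set of degree one primes of upper density at least $1/r$.

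**Proof of Corollary 2.** Part (1) is immediate. For (2), it suffices to construct a packet on a model of $U$ with $L|_U$ as its only member.

Let $V=R^if_*\mathbb Q$. By [D71, §4.2], the algebra $\operatorname{End}(V)$ is semisimple and carries a Hodge structure compatible with multiplication. Its centre $Z$ has type $(0,0)$, since a connected group acts trivially on a finite étale algebra. The projector $e$ onto the $L|_U$-isotypic part lies in $Z\otimes\overline{\mathbb Q}$.

Spread out $f$ over $\mathfrak U$, and choose $x\in U(\mathbb C)$ above the generic point of $\mathfrak U$. By the Hodge conjecture, a basis of $Z$ is induced by algebraic cycles on $Y_x\times Y_x$. These may be taken over a finite extension $k'$ of the function field of $\mathfrak U$.

After a base change, $\operatorname{Frac}R$ is algebraically closed in $k'$. Then the images of $\pi_1(U)$ and $\operatorname{Gal}_{k'}$ generate $\pi_1(\mathfrak U[1/\ell'])$ for every $\ell'$. Both commute with $\tau(e)$. So
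$$\mathcal V_\tau=\tau(e)\,R^if_*\overline{\mathbb Q}_{\ell'}$$
is a lisse sheaf on $\mathfrak U[1/\ell']$.

Specialize the cycles to any fibre over a finite field. By [KM], the trace on $H^i$ of an algebraic correspondence composed with a power of Frobenius is rational and independent of $\ell'\neq p$. Hence the $\mathcal V_\tau$ satisfy the hypothesis of Proposition 3.1(3). The only constituent of $\mathcal V_{\rm id}|_U$ is $L|_U$. ∎

**Proof of Theorem 3.** We may make arbitrary base changes. Indeed, any base change $S'\to S$ has a section over some nonempty étale $S$-scheme, and the conclusions pull back along that section.

By Schur's lemma, $\mathcal L=\mathcal L_1\otimes\eta$ for a character $\eta$ of $\pi_1(S)$. After a base change, $\eta(\mathrm{Fr}_s)^n=q^a$. Part (1) now follows from (4.2) and Theorem 5.1.

For (2), let $K$ be the field of definition of the $\psi_i$. Let $K_1$ be a Galois number field containing $K$ and a copy of $E$. We claim there is a Galois number field $K_2\supset K_1$ with the following property:

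> If $g\in\operatorname{Gal}(K_2/\mathbb Q)$ and $g_1=g|_{K_1}$ is not a complex conjugation, then $n\cdot\operatorname{ord}(g_1)$ divides $\operatorname{lcm}(n,\operatorname{ord}g)$.

The elements $g\in\operatorname{Gal}_{\mathbb Q}$ whose restriction to $K_1$ is not a complex conjugation form a compact set. By Artin–Schreier, every nontrivial torsion element of $\operatorname{Gal}_{\mathbb Q}$ is a complex conjugation and generates its own centralizer. So for $g$ in this set, $\overline{\langle g\rangle}$ is torsion-free. Each prime dividing $\operatorname{ord}(g_1)$ therefore divides the order of $g$ to an infinite power. The required divisibility thus holds for $g$ in all sufficiently large finite quotients, and compactness proves the claim.

Make a base change so that $\mathcal O_{K_2}\subset R$ and $\operatorname{disc}K_2$ is invertible. Let $s$ be a point with $q=p^h$ and $n\mid h$, and let $g$ be a Frobenius element at $p$. Then $\operatorname{ord}g\mid h$, and $q^a$ is an $n$th power. There are two cases.

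* If $g_1$ is not a complex conjugation, then $n\cdot\operatorname{ord}(g_1)\mid h$. So $n\mid[\mathbb F_q:k(v)]$, and $\psi_i(s)$ is an $n$th power.
* Otherwise, every prime of $E$ above $p$ is fixed by a complex conjugation $\iota$. Since $\psi_i(s)\,\iota(\psi_i(s))=1$, the number $\psi_i(s)$ is a unit above $p$. It is also a unit away from $p$, and its archimedean absolute values are $1$. So it is a root of unity in $E$.

Adjoining the $n$th roots of $\mu(E)$ to $E$ proves (2).

Every multiple of $n$ therefore works. Conversely, suppose $\alpha$ works both for $\mathcal L_1$ and for $\mathcal L_1\otimes\eta$, where $\eta^n=\overline{\mathbb Q}_\ell(-1)$. Pass to a common base $S$ and a common field $E$. For infinitely many $p$, the scheme $S$ has an $\mathbb F_p$-point, and hence an $\mathbb F_{p^\alpha}$-point $s$. Both $c_s$ and $c_s\eta(\mathrm{Fr}_s)$ lie in $E$, so $p^\alpha\in E^{\times n}$. Taking $p$ unramified in $E$ gives $n\mid\alpha$. ∎

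## 7. Proof of Theorem 4

Write $\mathcal L=\mathcal L_1$. We use two further results.

* **Petrov [Pe].** For $\Lambda/\mathbb Q_\ell$ finite and $\operatorname{Spec}\Lambda\to S$, there is a character $\varepsilon$ of $\operatorname{Gal}_\Lambda$ such that $\mathcal L_\Lambda\otimes\varepsilon$ is de Rham.
* **Böckle–Hui [BH, Theorem 1.1 and §2.4].** Suppose a semisimple $\ell$-adic representation of $\operatorname{Gal}_K$ is unramified almost everywhere, with Frobenius polynomials over a number field. Then any character occurring in it has almost all its Frobenius values in a number field.

Say that a lisse sheaf $\mathcal T$ on $S$ has *degree* $w\in\mathbb Z$ if:

* (i) the characteristic polynomials of $c_s^{-w}\mathrm{Fr}_s$ on $\mathcal T$, for all $s$, have coefficients in one number field;
* (ii) $\mathcal T_\Lambda\otimes\varepsilon^w$ is de Rham for all $\Lambda$ and $\varepsilon$ as above.

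Degrees add under tensor products and change sign under duality. So the degrees of rank one sheaves, over all base changes, form a subgroup $I\subset\mathbb Z$.

If $\theta$ has rank one and degree $1$, then $\mathcal L\otimes\theta^{-1}$ has bounded traces by (4.2). It is de Rham, because over $\Lambda$ it equals $(\mathcal L\otimes\varepsilon)\otimes(\theta\varepsilon)^{-1}$. It therefore suffices to show that $I$ contains the integers (a)–(d).

**Lemma 7.1.** If $\mathcal T$ has degree $w$ and has a subquotient of rank $k$, then $kw\in I$.

*Proof.* Replacing $\mathcal T$ by $\bigwedge^k\mathcal T$, we may assume that the subquotient is a character $\theta$. Condition (ii) passes to $\theta$.

By [KaL], $\theta$ has finite order on the geometric fundamental group of $S_{\mathbb Q}$. So after a base change, $\theta$ comes from $\operatorname{Gal}_K$, the section $z$ exists, and $\mathcal T$ is trivial modulo $\ell^2$.

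Since $c_s^n\in E$, the representation $z^*\mathcal T^{\otimes n}$ has Frobenius polynomials over a number field. It has $\theta^n$ as a constituent. By Böckle–Hui, after shrinking $S$ and enlarging $E$, we have $\theta(\mathrm{Fr}_s)^n\in E$ for all $s$. We may also assume that (i) holds for $\mathcal T$ with this $E$.

The number $y=c_s^{-w}\theta(\mathrm{Fr}_s)$ is an eigenvalue of $c_s^{-w}\mathrm{Fr}_s$, and $y^n\in E$. So every conjugate of $y$ over $E$ is an eigenvalue of the form $\zeta y$ with $\zeta^n=1$. All ratios of eigenvalues are congruent to $1$ modulo $\ell^2$, which forces $\zeta=1$. Hence $y\in E$, and $\theta$ has degree $w$. ∎

The congruence argument at the end is adapted from the proof of [KL, Theorem C]. By Proposition 4.1(1), $x^*\mathcal L$ has degree $1$ for every section $x$ of $\mathfrak X\to S$. We now treat the four kinds of integers.

**(a)** By Lemma 2.2, after a base change the monodromy of $V=\sigma^*\mathcal L$ lies in $G_L^\circ$. The reductive group $\mathbb G_mG_L^\circ$ has the character $ug\mapsto u^m$. This character occurs in some $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, necessarily with $a-b=m$. Lemma 7.1 gives $m\in I$.

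**(b)** Choose a curve meeting $Z_i$ transversally at a smooth point of the boundary, and a local parameter there. After a base change, the tangential fibre of $\mathcal L$ at this point is a lisse sheaf $\mathcal T$ of rank $n$ on $S$.

It has degree $1$. Condition (i) follows from (4.1), because companions on a curve have corresponding characteristic polynomials on the local Weil groups at the punctures [D73, Théorème 9.8]. Condition (ii) holds because nearby cycles preserve the de Rham property [DLLZ, Corollary 4.3.4]; we apply this after extracting a root of the parameter to make the monodromy unipotent. These two compatibilities are also used in the proof of [KL, Theorem A].

Let $T=T_{ss}\exp\mathcal N$ be the local monodromy. After adjoining roots of unity to $R$, the action of $\pi_1(S)$ commutes with $T_{ss}$ and rescales $\mathcal N$. Inside the $\zeta$-eigenspace of $T_{ss}$, the space
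$$(\ker\mathcal N\cap\operatorname{im}\mathcal N^{k-1})/(\ker\mathcal N\cap\operatorname{im}\mathcal N^{k})$$
is therefore a subquotient of $\mathcal T$. Its rank is the multiplicity of the Jordan block of size $k$ and eigenvalue $\zeta$. Apply Lemma 7.1.

**(c)** After a base change, $g$ spreads out, its source has a section $y$, and $\pi_1(S)$ fixes the class of each constituent of $g^*L$. By Clifford's theorem, each irreducible constituent of $g^*\mathcal L$ is geometrically isotypic. Its rank lies in $I$, by Lemma 7.1 applied to $(g\circ y)^*\mathcal L$. The integers in (c) are sums of such ranks.

**(d)** Spread $Y$ out to a smooth projective $h:\mathfrak Y\to S$, together with $g$, and put $\mathcal T=R^ih_*g^*\mathcal L$. The $L$-function of $g^*\mathcal L_s\otimes c_s^{-\deg}$ has coefficients in $E$. Its reciprocal zeros and poles are the numbers $c_s^{-1}\omega$, where $\omega$ is a Frobenius eigenvalue on some $H^k(\mathfrak Y_{\bar s},g^*\mathcal L)$.

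Such an $\omega$ has weight $k$ by [D80], so there is no cancellation. Automorphisms over $E$ change $c_s$ only by a root of unity, so they preserve the multiset belonging to each $k$. This proves (i) with $w=1$. Condition (ii) holds because the cohomology of a de Rham local system is de Rham [DLLZ, Theorem 1.1]. Thus $\mathcal T$ has degree $1$, and its rank lies in $I$.

By hypothesis the integers (a)–(d) generate $\mathbb Z$, so $1\in I$. ∎

## References

* [BH] G. Böckle, C.-Y. Hui, *Weak abelian direct summands and irreducibility of Galois representations*, arXiv:2404.08954.
* [CS] K. Corlette, C. Simpson, *On the classification of rank-two representations of quasiprojective fundamental groups*, Compos. Math. 144 (2008).
* [D71] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
* [D73] P. Deligne, *Les constantes des équations fonctionnelles des fonctions L*, Lecture Notes in Math. 349 (1973).
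* [D80] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
* [D12] P. Deligne, *Finitude de l'extension de Q engendrée par des traces de Frobenius, en caractéristique finie*, Mosc. Math. J. 12 (2012).
* [DLLZ] H. Diao, K.-W. Lan, R. Liu, X. Zhu, *Logarithmic Riemann–Hilbert correspondences for rigid varieties*, J. Amer. Math. Soc. 36 (2023).
* [Dr12] V. Drinfeld, *On a conjecture of Deligne*, Mosc. Math. J. 12 (2012).
* [Dr18] V. Drinfeld, *On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field*, Adv. Math. 327 (2018).
* [EG18] H. Esnault, M. Groechenig, *Cohomologically rigid local systems and integrality*, Selecta Math. 24 (2018).
* [EG26] H. Esnault, M. Groechenig, *The Grothendieck–Katz conjecture for privileged local systems*, arXiv:2606.16873.
* [Ka] N. Katz, *Rigid Local Systems*, Ann. of Math. Studies 139 (1996).
* [KaL] N. Katz, S. Lang, *Finiteness theorems in geometric classfield theory*, Enseign. Math. 27 (1981).
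* [Kh] C. Khare, *Reciprocity law for compatible systems of abelian mod p Galois representations*, arXiv:math/0309292.
* [KL] R. Krishnamoorthy, Y. H. J. Lam, *Frobenius trace fields of cohomologically rigid local systems*, arXiv:2308.10642.
* [KM] N. Katz, W. Messing, *Some consequences of the Riemann hypothesis for varieties over finite fields*, Invent. Math. 23 (1974).
* [KP20] C. Klevdal, S. Patrikis, *G-rigid local systems are integral*, arXiv:2009.07350.
* [KP23] C. Klevdal, S. Patrikis, *Compatibility of canonical ℓ-adic local systems on adjoint Shimura varieties*, arXiv:2303.03863.
* [La] L. Lafforgue, *Chtoucas de Drinfeld et correspondance de Langlands*, Invent. Math. 147 (2002).
* [Pa19] S. Patrikis, *Variations on a theorem of Tate*, Mem. Amer. Math. Soc. 258 (2019).
* [Pa25] S. Patrikis, *Compatibility of canonical ℓ-adic local systems on Shimura varieties, II*, arXiv:2504.00305.
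* [Pe] A. Petrov, *Geometrically irreducible p-adic local systems are de Rham up to a twist*, Duke Math. J. 172 (2023).
* [Se] J.-P. Serre, *Abelian ℓ-adic Representations and Elliptic Curves*, Benjamin (1968).
* [SGA1] A. Grothendieck, M. Raynaud, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224 (1971).
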